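\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oq}{Open Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\E}{E}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}[1]{[\![#1]\!]}

\begin{document}

\title{Unconditional Hardness of Approximate Closest Pair\\ for Hashing and Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We rule out near-linear time for Bichromatic Closest Pair, at \emph{every} constant approximation factor $c$, for a class of algorithms that contains locality-sensitive hashing, the polynomial method, and their combinations with fast matrix multiplication. We call these algorithms bilinear filters. Our bounds need no complexity assumption and hold even if $\omega=2$.

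In Euclidean space, a bilinear filter over any field has cost at least $N^{1+1/(4c^2-1)-o(1)}$, while hashing achieves $N^{1+1/(2c^2-1)+o(1)}$. For real filters whose noise is bounded in mean square, we match the hashing exponent up to $O(1/c^4)$. For these filters we also show that a $(1+\varepsilon)$-approximation costs $N^{2-O(\log\log(1/\varepsilon)/\log(1/\varepsilon))}$. Finally, no bilinear filter solves the light bulb problem for all constant correlations with exponent below $4/3$.
\end{abstract}

\section{Introduction}

In {\sc Bichromatic Closest Pair} we receive two sets $A,B$ of $N$ vectors, and seek $a\in A$ and $b\in B$ whose distance is within a factor $c$ of the minimum. This is the offline form of Approximate Nearest Neighbor search.

Two techniques beat exhaustive search in high dimension. The first is hashing \cite{IM98}. It runs in time $N^{1+1/(2c^p-1)+o(1)}$, where $p=1$ for Hamming and Manhattan distance and $p=2$ for Euclidean distance \cite{AR15,ALRW17}. This exponent is optimal among hashing schemes \cite{AR16,ALRW17}. The second technique aggregates points into groups and compares the groups by fast matrix multiplication \cite{Val15,AW15,KKK16,ACW16}. For $c$ close to $1$ it breaks the lower bounds for hashing. Those bounds therefore leave the basic question unanswered: could algebra give near-linear time once $c$ is a large enough constant?

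Rubinstein \cite{Rub18} showed that a $(1+\varepsilon)$-approximation takes time $N^{2-\delta}$, with $\delta\to0$ as $\varepsilon\to0$, under the Strong Exponential Time Hypothesis (SETH) or the Orthogonal Vectors Conjecture (OVC). He asked for a superlinear bound for every constant $c$, posed $c=3$ as his Open Question~3, and asked further for tight exponents. We know of no such bound that applies to algorithms using matrix multiplication. Meanwhile, two recent preprints \cite{Cla26,Ope26a} give subexponential algorithms for satisfiability that refute SETH. This makes unconditional evidence more valuable, also for small $c$.

We provide such evidence in a model that contains both techniques. A \emph{bilinear filter} computes $D$ linear sketches of $A$ and $D$ of $B$, each a sum of arbitrary functions of single points. It then inspects $m$ bilinear forms in these sketches, which we call tests. Every test is a sum of contributions from the $N^2$ pairs. The filter succeeds if the close pair contributes at least $1$ to a test in which the unrelated pairs produce little noise. We measure noise leniently, by capping each pair's squared contribution at $1$. If the noise is small even without the cap, we speak of a \emph{mean-square} filter.

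The \emph{cost} of a filter is $\max(m,D)$: we charge for writing the sketches and reading the tests, and all other computation is free. The filter may be chosen after $o(N)$ bits of communication about the input. Section~\ref{sec:prelim} gives the definitions and shows how the known algorithms fit.

\begin{thm}\label{thm:intro1}
For all constants $c>1$ and $\delta>0$, a bilinear filter over any field for $c$-approximate {\sc Bichromatic Closest Pair} in $\ell_p$, $p\in\{1,2\}$, has cost at least
\[
N^{1+\frac{1}{4c^p-1}-\delta},
\]
already on Boolean vectors of dimension $O(\log N)$.
\end{thm}

Thus algebra of this kind can at best roughly halve the excess exponent of hashing. For mean-square filters, it cannot improve even the leading constant.

\begin{thm}\label{thm:intro2}
In the same setting, a mean-square filter has cost at least $N^{e(c)-\delta}$, where
\[
e(c)=\Big(1-\frac1{2c^p}+\frac1{4c^{2p}}\Big)^{-1}.
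\]
\end{thm}

The hashing exponent is $(1-\frac1{2c^p})^{-1}$. For a $3$-approximation in Euclidean space, the best mean-square exponent therefore lies between $1.055$ and $1.059$.

As $c\to1$, both lower bounds tend to $N^{4/3}$. They are proved for the light bulb problem, which asks for one correlated pair among random vectors, and they hold in every dimension. The algorithm of \cite{KKK16} for that problem has cost $N^{4/3+o(1)}$ and running time $N^{2\omega/3+o(1)}$. So the exponent $4/3$ is optimal for filters that handle all constant correlations. In logarithmic dimension we obtain more, namely an unconditional counterpart of Rubinstein's theorem.

\begin{thm}\label{thm:intro3}
For all small constants $\varepsilon>0$, a mean-square filter for $(1+\varepsilon)$-approximate {\sc Bichromatic Closest Pair} in $\ell_p$, $p\in\{1,2\}$, has cost at least
\[
N^{2-O\left(\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\right)}.
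\]
\end{thm}

On our hard distribution this is tight up to the constant in the $O(\cdot)$. Polynomial preprocessing does not help either.

\begin{cor}\label{cor:ann}
For all $\delta>0$ and $k\ge1$ there is $\varepsilon>0$ with the following property. A mean-square filter that answers a batch of $M$ queries for $(1+\varepsilon)$-approximate nearest neighbors among $N$ points, with $N\le M\le N^k$ and at most $N^k$ sketches, needs at least $N^{1-\delta}$ tests per query.
\end{cor}

\begin{rem}
These theorems concern a class of algorithms. They do not settle Rubinstein's Open Question~3 for arbitrary algorithms. Moreover, only Theorem~\ref{thm:intro1} covers finite fields and probabilistic polynomials with rare large errors, such as those of \cite{AW15,ACW16}.
\end{rem}

\subsection{Techniques}

Lower bounds for hashing use hypercontractivity: a small rectangle $S\times T$ rarely contains a correlated pair. A bilinear test need not resemble a rectangle. It can have large rank, and it can suppress noise by cancellation.

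\subsubsection*{Recovering rectangles}
In a $D$-dimensional space of functions, a function that is large at a typical point has mass $\Omega(1/D)$. We prove this for the capped mass and over every field. If a test is large at a typical pair, then the row and the column through that pair are both heavy. A test with little noise has few heavy rows and columns, so the pair lies in a small rectangle. This gives Theorem~\ref{thm:intro1}.

\subsubsection*{Two planted pairs}
The first argument treats tests one at a time. It loses a factor of two because it ignores that they share their sketches. For Theorem~\ref{thm:intro2} we compare two independent correlated pairs $(x,y)$ and $(x',y')$. Since the tests span few dimensions, the sketch vector of $x$ must often overlap that of $x'$ while that of $y$ overlaps that of $y'$. Hypercontractivity limits this event. The two estimates meet at the moment of order $2/(1+\alpha^2)$, where $\alpha$ is the correlation.

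\subsubsection*{Complex correlations}
The expected signal of a mean-square filter is a polynomial in $\alpha$. It is polynomially bounded on the complex unit circle. In logarithmic dimension it is close to the noise level on a very small circle. Interpolating between the circles gives Theorem~\ref{thm:intro3}.

\subsection{Related work}

\paragraph{Hashing lower bounds}
The closest precedents are the bounds for locality-sensitive hashing \cite{MNP07,OWZ14}, for data-dependent hashing of small description length \cite{AR16}, and for list-of-points data structures \cite{ALRW17}. We use their hard distribution and their main tool, hypercontractivity. Cell-probe bounds such as \cite{PTW10} use related expansion arguments, but they do not give polynomial query time.

\paragraph{Algebraic algorithms}
Alman and Zhang \cite{AZ23} showed that tensors other than matrix multiplication can solve the light bulb problem, and combined them with hashing. Their variance-based framework motivates our mean-square model. Our bounds do not depend on how tests are evaluated. They are therefore unaffected by the bound $\omega\le9/4$ \cite{Ope26b} and by the fast evaluation of selected entries of a product \cite{AV26}.

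\paragraph{Other lower bounds}
Abboud and Ron-Zewi \cite{ARZ23} tightened the parameters of the conditional reductions for $c=1+\varepsilon$. Unconditional bounds for Orthogonal Vectors are known in weak Boolean models \cite{KW19,CLSS26,Chu26}. The idea of viewing the average of a matrix of small factorization norm as nearly a low-degree univariate polynomial is due to Razborov \cite{Raz03}. Section~\ref{sec:logdim} uses an analytic form of it.

\subsection{Discussion and open problems}

\paragraph{The factor of two}
The proof of Theorem~\ref{thm:intro2} uses inner products over $\R$. In positive characteristic, indicator functions of buckets can have many more linear dependencies.

\begin{oq}
Is there a bilinear filter over a finite field with exponent $1+\gamma/c^2$, for some fixed $\gamma<1/2$ and all large $c$?
\end{oq}

\paragraph{Rare errors}
A near-quadratic bound without the mean-square condition would say that low-rank matrices cannot compute approximate Hamming distance outside a polynomially small set of entries. This is a matrix rigidity statement that we cannot prove.

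\begin{oq}
Does Theorem~\ref{thm:intro3} hold for all bilinear filters?
\end{oq}

\paragraph{Higher degree}
The new algorithms for satisfiability and hypercliques \cite{Cla26,Fis26} are not bilinear. Our results suggest that a near-linear algorithm for closest pair would need a departure of that kind.

\section{Preliminaries}\label{sec:prelim}

\subsection{The hard distribution}

Let $A=(a_1,\dots,a_N)$ and $B=(b_1,\dots,b_M)$ be lists of vectors in $\{\pm1\}^d$, with $N\le M$. We take $M=N$ except in Corollary~\ref{cor:ann}. In the \emph{null} distribution all vectors are independent and uniform. In the \emph{planted} distribution with correlation $\alpha\in(0,1)$, we then pick $i^*,j^*$ uniformly and resample $b_{j^*}$, so that each coordinate independently agrees with $a_{i^*}$ with probability $(1+\alpha)/2$.

An algorithm may use the position of a point in its list. We therefore regard the points as elements $x_i=(a_i,i)$ of $X=\{\pm1\}^d\times[N]$ and $y_j=(b_j,j)$ of $Y=\{\pm1\}^d\times[M]$. Let $P_\alpha$ be the law of the planted pair $(x_{i^*},y_{j^*})$. Both its marginals are uniform. Unless stated otherwise, expectations, norms and the measure $\mu$ refer to independent uniform elements of $X$ and $Y$.

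For $f:X\to\R$, let $(Tf)(y)=\E_{P_\alpha}[f(x)\mid y]$, and define $T$ symmetrically for functions on $Y$. We use hypercontractivity \cite{Bon70} (see \cite[Chapters 9--10]{OD14}) in two forms:
\begin{align}
\|Tf\|_2&\le\|f\|_{1+\alpha^2},\label{eq:h1}\\
P_\alpha(S\times S')&\le\big(\mu(S)\mu(S')\big)^{1/(1+\alpha)}\qquad(S\subseteq X,\ S'\subseteq Y).\label{eq:h2}
\end{align}
The indices do no harm: they are independent of the vectors and of each other, and averaging them out does not increase any $L^q$ norm.

\subsection{Bilinear filters}

Let $\F$ be $\R$ or $\mathbb{C}$ with the usual absolute value, or any field with the trivial absolute value ($|t|=1$ for $t\ne0$). Write $\tr{t}=\min(|t|^2,1)$.

\begin{defn}\label{def:filter}
A \emph{bilinear filter} consists of maps $\varphi:X\to\F^D$ and $\psi:Y\to\F^D$ and matrices $Q_1,\dots,Q_m\in\F^{D\times D}$. Its \emph{tests} are $K_k(x,y)=\varphi(x)^{\top}Q_k\psi(y)$, and its \emph{cost} is $\max(m,D)$.

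The filter has \emph{level} $L$ if $\E\tr{K_k}\le1/L$ for all $k$. It is a \emph{mean-square} filter of level $L$ if $\F=\R$ with the usual absolute value and $\E K_k^2\le1/L$ for all $k$. It \emph{detects} $(x,y)$ if $|K_k(x,y)|\ge1$ for some $k$.
\end{defn}

An algorithm runs a filter by drawing random coefficients $s_i,t_j$ and computing the sketches $\sum_is_i\varphi(x_i)$ and $\sum_jt_j\psi(y_j)$. From them it obtains the values
\[
Z_k=\sum_{i,j}s_it_jK_k(x_i,y_j).
\]
With real signs, the null variance of $Z_k$ is $NM\E K_k^2$. With the trivial absolute value, $NM\E\tr{K_k}$ is the expected number of nonzero kernel values in $Z_k$. So a signal of size $1$ stands out when the level is about $NM$.

We say that a filter \emph{solves} the problem if it has level $(NM)^{1-o(1)}$ and detects the planted pair with probability $\Omega(1)$. We do not require it to identify the pair.

An \emph{$\ell$-bit data-dependent} filter is selected by a public-coin protocol with at most $2^\ell$ transcripts, between a player holding $A$ and a player holding $B$. The coins and the transcript determine $\varphi,\psi,Q_1,\dots,Q_m$. The level condition is then taken over $(x_i,y_j)$ for uniform $i,j$, under the null distribution conditioned on the coins and the transcript. The case $\ell=0$ is a randomized filter.

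\subsection{Known algorithms as filters}\label{sec:known}

This subsection describes the scope of the model and is not used in the proofs.

\paragraph{Hashing}
Suppose bucket $k$ receives the points of $A$ in $S_k$ and the points of $B$ in $S'_k$, and all pairs in a bucket are compared. Let $p_k,q_k$ be the expected loads, so the expected work is $w=\sum_k(p_k+q_k+p_kq_k)$. Split the two sides of each bucket by index into $\lceil p_k\rceil$ and $\lceil q_k\rceil$ parts. Merge the buckets with $p_k,q_k<1$ into groups of constant total load. The indicators of the resulting rectangles form a mean-square filter of level $\Omega(N^2)$ and cost $O(w+1)$. For $d=\omega(\log N)$, optimal buckets give cost $N^{2/(1+\alpha)+o(1)}$ \cite{Dub10,ALRW17}.

\paragraph{The polynomial method}
Suppose $h(a,b)$ has rank $r$, satisfies $|h|\ge1$ on the planted pair, and has $\E\tr{h}\le1/g^2$. Split the indices into groups of size $g$, and restrict $h$ to each pair of groups. This gives a filter of level $N^2$ with $m=(N/g)^2$ and $D=rN/g$. The polynomials of \cite{Val15,AW15,KKK16,ACW16} are used in this way. The choice $g=N^{1/3}$, $r=N^{2/3+o(1)}$ gives cost $N^{4/3+o(1)}$ for the light bulb problem in high dimension.

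For $d=\lceil128\ln N/\alpha^2\rceil$ and small $\alpha$, take a power of the inner product, as in the average-case algorithms of Alman, Andoni and Zhang \cite{AAZ25}:
\[
h=\Big(\frac{2\ip ab}{\alpha d}\Big)^q,\qquad q=\Big\lfloor\frac{\ln N}{30\ln(1/\alpha)}\Big\rfloor .
\]
Then $h\ge1$ on the planted pair with high probability, and $r\le(ed/q)^q\le N^{0.1}$. Since $\E\ip ab^{2q}\le(qd)^q$, we have $\E h^2\le(\ln(1/\alpha))^{-q}$. This mean-square filter has cost $N^{2-\Omega(\log\log(1/\alpha)/\log(1/\alpha))}$, which matches Theorem~\ref{thm:intro3} on our distribution.

\section{Detecting a correlated pair}

In this section the filter is fixed and $(x,y)\sim P_\alpha$.

\subsection{Arbitrary fields}

Let $V$ be a linear space of functions $X\to\F$. Call $x$ \emph{$n$-isolated} if some $f\in V$ has $|f(x)|\ge1$ and $\E\tr f\le1/n$.

\begin{lem}\label{lem:isolated}
If $\dim V\le D$, then the $n$-isolated points have measure at most $11D/n$.
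\end{lem}

\begin{proof}
Let $\sigma$ be their measure. For each isolated $x$ fix a witness $f_x$. Dividing by $f_x(x)$ does not increase $\E\tr{f_x}$, so assume $f_x(x)=1$.

Draw independent uniform points $z_1,\dots,z_k$, where $k=\lceil n/4\rceil$. Call $i$ \emph{clean} if $z_i$ is isolated and $\sum_{j\ne i}\tr{f_{z_i}(z_j)}<1$. Given an isolated $z_i$, this sum has expectation at most $(k-1)/n<1/4$. By Markov's inequality, the expected number of clean indices is at least $3\sigma k/4$.

Suppose there are $h\ge1$ clean indices, and let $G=(f_{z_i}(z_j))$ be the $h\times h$ matrix on them. It has rank at most $D$ and unit diagonal. No off-diagonal entry reaches the cap, so the squared absolute values of the off-diagonal entries in each row sum to less than $1$. With the trivial absolute value, $G$ is the identity and $h\le D$. Over $\R$ or $\mathbb C$, the standard trace bound gives
\[
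D\ge\operatorname{rank}G\ge\frac{|\Tr G|^2}{\|G\|_F^2}\ge\frac{h^2}{2h}.
\]
In both cases $h\le2D$. Hence $\sigma\le8D/(3k)\le11D/n$.
\end{proof}

\begin{thm}\label{thm:field}
Let $t=2/(1+\alpha)$. A bilinear filter of level $L$ detects $(x,y)$ with probability at most $23\big(m(D/L)^t\big)^{1/3}$.
\end{thm}

\begin{proof}
Let $\eta=(m(D/L)^t)^{1/3}$. We may assume $\eta<1$. Put $n=D/\eta$. Define isolation on $X$ using the span of the coordinates of $\varphi$, and on $Y$ using those of $\psi$. By Lemma~\ref{lem:isolated}, the probability that $x$ or $y$ is $n$-isolated is at most $22\eta$.

For each test define its heavy rows and columns:
\[
S_k=\Big\{x:\E_{y'}\tr{K_k(x,y')}>1/n\Big\},\qquad
S'_k=\Big\{y:\E_{x'}\tr{K_k(x',y)}>1/n\Big\}.
\]
Both sets have measure at most $n/L$, by Markov's inequality.

Suppose $|K_k(x,y)|\ge1$ and neither point is isolated. The function $K_k(\cdot,y)$ lies in the span of the coordinates of $\varphi$ and has absolute value at least $1$ at $x$. Therefore $y\in S'_k$. Symmetrically, $x\in S_k$. By \eqref{eq:h2} and a union bound over $k$, the detection probability is at most
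\[
22\eta+m(n/L)^t=22\eta+\eta^{3-t}\le23\eta.\qedhere
\]
\end{proof}

\subsection{Mean-square filters}\label{sec:ms}

Fix a mean-square filter of level $L$. Replace $\varphi$ and $\psi$ by orthonormal bases of the spans of their coordinates. Then
\begin{equation}\label{eq:iso}
\E\|\varphi(x)\|^2\le D,\qquad \E_x\ip{\varphi(x)}{\varphi(x')}^2=\|\varphi(x')\|^2\quad\text{for all }x',
\end{equation}
and likewise for $\psi$. The map $w\mapsto\ip{w}{\varphi(x)\otimes\psi(y)}$ is an isometry into $L^2(X\times Y)$. Let $W$ be the subspace corresponding to the span of the tests, and let $\Pi$ be the orthogonal projection onto $W$. Define
\[
\Lambda(x,y)=\|\Pi(\varphi(x)\otimes\psi(y))\|^2 .
\]
By Cauchy--Schwarz, $K(x,y)^2\le\Lambda(x,y)\E K^2$ for every $K$ in the span of the tests. So detection implies $\Lambda(x,y)\ge L$. Also $\E\Lambda=\dim W\le m$.

We bound the probability that $\Lambda\ge L$. Consequently, the results below hold even if the algorithm may inspect every linear combination of its tests for free.

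\begin{thm}\label{thm:ms}
Let $s=2/(1+\alpha^2)$. Then $P_\alpha[\Lambda\ge L]\le3\big(m(D/L)^s\big)^{1/3}$.
\end{thm}

\begin{proof}
Note that $1<s<2$. Let $\eta=(m(D/L)^s)^{1/3}$, and assume $\eta<1$. Call $x$ \emph{good} if $\|\varphi(x)\|^2\le D/\eta$, and likewise for $y$. Each is good with probability at least $1-\eta$. Let $\mathcal E$ be the event that both are good and $\Lambda(x,y)\ge L$, and let $\sigma=P_\alpha(\mathcal E)$. It suffices to prove $\sigma\le\eta$, and we may assume $\sigma>0$.

Define
\[
z=\ind_{\mathcal E}\cdot\frac{\varphi(x)\otimes\psi(y)}{\sqrt{\Lambda(x,y)}},\qquad R=\E_{P_\alpha}zz^{\top}.
\]
Let $z'$ be defined in the same way from an independent pair $(x',y')\sim P_\alpha$. Expectations involving $z$ and $z'$ are over these two pairs. We estimate $\E|\ip z{z'}|^s$ from both sides.

\emph{Lower bound.} We have $\|\Pi z\|=\ind_{\mathcal E}$. So $\Pi R\Pi$ is positive semidefinite, with trace $\sigma$ and rank at most $m$. Hence
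\[
\tau:=\E\ip{\Pi z}{\Pi z'}^2=\|\Pi R\Pi\|_F^2\ge\sigma^2/m .
\]
Dropping one projection can only increase the Frobenius norm, so
\[
\tau\le\|\Pi R\|_F^2=\E\big[\ip z{z'}\ip{\Pi z}{\Pi z'}\big].
\]
Let $s'=s/(s-1)>2$. Since $|\ip{\Pi z}{\Pi z'}|\le1$, we have $\E|\ip{\Pi z}{\Pi z'}|^{s'}\le\tau$. H\"older's inequality gives $\tau\le(\E|\ip z{z'}|^s)^{1/s}\tau^{1/s'}$. Therefore
\begin{equation}\label{eq:lower}
\E|\ip z{z'}|^s\ge\tau\ge\sigma^2/m .
\end{equation}

\emph{Upper bound.} Put
\[
U_{x'}(x)=\ind[x'\text{ good}]\,|\ip{\varphi(x)}{\varphi(x')}|^s,\qquad
U'_{y}(y')=\ind[y\text{ good}]\,|\ip{\psi(y)}{\psi(y')}|^s .
\]
Then $|\ip z{z'}|^s\le L^{-s}U_{x'}(x)U'_y(y')$. The points $x'$ and $y$ are independent and uniform. Conditioned on them, $x$ and $y'$ are independent, with $x$ correlated to $y$ and $y'$ correlated to $x'$. By Cauchy--Schwarz,
\begin{align*}
\E\big[U_{x'}(x)U'_y(y')\big]
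&=\E_{x',y}\big[(TU_{x'})(y)\,(TU'_y)(x')\big]\\
&\le\Big(\E_{x'}\|TU_{x'}\|_2^2\Big)^{1/2}\Big(\E_y\|TU'_y\|_2^2\Big)^{1/2}.
\end{align*}
We chose $s$ so that $s(1+\alpha^2)=2$. Thus \eqref{eq:h1} and \eqref{eq:iso} give
\[
\|TU_{x'}\|_2^2\le\|U_{x'}\|_{1+\alpha^2}^2=\ind[x'\text{ good}]\,\|\varphi(x')\|^{2s}.
\]
The right side has expectation at most $(D/\eta)^{s-1}D\le D^s/\eta$. The same holds for $U'$. Hence
\[
\E|\ip z{z'}|^s\le(D/L)^s/\eta .
\]
Together with \eqref{eq:lower}, this yields $\sigma^2\le m(D/L)^s/\eta=\eta^2$.
\end{proof}

\subsection{Logarithmic dimension}\label{sec:logdim}

We keep the notation of Section~\ref{sec:ms}.

\begin{thm}\label{thm:logdim}
Let $0<\alpha<1/e$ and $H\ge2$. Suppose $D\le H$ and $\alpha^2d\le\Gamma\ln H$. Then
\[
P_\alpha[\Lambda\ge L]\le\frac2H+\frac{mH^{\delta_0}}L,\qquad\text{where }\ \delta_0=\frac{\Gamma+4+4\ln\ln(1/\alpha)}{\ln(1/\alpha)} .
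\]
\end{thm}

\begin{proof}
Set $\varphi(x)$ to zero whenever $\|\varphi(x)\|^2>H^2$, and do the same for $\psi$. Call the results $\tilde\varphi,\tilde\psi$. By \eqref{eq:iso}, the planted pair is affected with probability at most $2/H$. Let $\tilde\Lambda=\|\Pi(\tilde\varphi\otimes\tilde\psi)\|^2$. Then $0\le\tilde\Lambda\le H^4$ and $\E\tilde\Lambda\le m$.

Write $a,b$ for the vector parts of $x,y$, and write $a^{(i)},b^{(i)}$ for their coordinates. For $\zeta\in\mathbb C$ define
\[
F(\zeta)=\E\Big[\tilde\Lambda(x,y)\prod_{i=1}^d\big(1+\zeta a^{(i)}b^{(i)}\big)\Big].
\]
This is a polynomial, and $F(\alpha)=\E_{P_\alpha}\tilde\Lambda$. By Markov's inequality it suffices to show $F(\alpha)\le mH^{\delta_0}$.

\emph{The unit circle.} Let $(O_k)$ be an orthonormal basis of $W$, viewed as matrices. Then
\[
\tilde\Lambda=\sum_k\ip{u(x)}{v_k(y)},\qquad u=\tilde\varphi\otimes\tilde\varphi,\quad v_k=O_k\tilde\psi\otimes O_k\tilde\psi .
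\]
Each $O_k$ has operator norm at most $1$, so $\|u\|,\|v_k\|\le H^2$ everywhere. For $S\subseteq[d]$ let $\hat u(S)=\E[u(x)\prod_{i\in S}a^{(i)}]$, and define $\hat v_k(S)$ similarly. Expanding the product gives
\[
F(\zeta)=\sum_k\sum_{S}\zeta^{|S|}\ip{\hat u(S)}{\hat v_k(S)} .
\]
By the Cauchy--Schwarz and Bessel inequalities, $|F(\zeta)|\le mH^4$ when $|\zeta|=1$.

\emph{A small circle.} Let $\beta=1/\ln(1/\alpha)<1$ and $|\zeta|=\beta\alpha$. Since $|1\pm\zeta|^2\le\exp(\pm2\operatorname{Re}\zeta+|\zeta|^2)$, we have
\[
|F(\zeta)|\le e^{\beta^2\alpha^2d/2}\,\E\big[\tilde\Lambda\,e^{\operatorname{Re}\zeta\,\ip ab}\big].
\]
Apply H\"older's inequality with exponents $1/(1-\beta)$ and $1/\beta$. The first factor is at most $m^{1-\beta}H^{4\beta}\le mH^{4\beta}$. The second is at most $e^{\beta\alpha^2d/2}$, because $\E e^{\lambda\ip ab}\le e^{\lambda^2d/2}$ and $|\operatorname{Re}\zeta|/\beta\le\alpha$. Hence
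\[
|F(\zeta)|\le mH^{4\beta}e^{\beta\alpha^2d}\le mH^{(\Gamma+4)\beta}.
\]

\emph{Interpolation.} Write $\alpha=(\beta\alpha)^{1-\nu}$, so that
\[
\nu=\frac{\ln(1/\beta)}{\ln(1/(\beta\alpha))}\le\frac{\ln\ln(1/\alpha)}{\ln(1/\alpha)} .
\]
Hadamard's three-circles theorem gives
\[
F(\alpha)\le\big(mH^{(\Gamma+4)\beta}\big)^{1-\nu}\big(mH^4\big)^{\nu}\le mH^{\delta_0}.\qedhere
\]
\end{proof}

\section{Approximate Closest Pair}

We first remove data dependence, using the rectangle property and an information bound as in lower bounds for set disjointness \cite{BJKS04}.

\begin{lem}\label{lem:data}
Suppose an $\ell$-bit data-dependent filter with parameters $m,D$ and level $L$ detects the planted pair with probability $\sigma$. Then some fixed filter with parameters $m,D$ and level $L/4$ detects it with probability at least $\sigma-3\sqrt{\ell/N}$. The mean-square property is preserved.
\end{lem}

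\begin{proof}
Fix the public coins so that the success probability is at least $\sigma$. Each transcript $\tau$ corresponds to a rectangle $\mathcal A_\tau\times\mathcal B_\tau$ of inputs. Let $\pi_\tau$ be its null probability. With probabilities taken under the null distribution, define
\[
u_\tau(a,i)=\frac{\Pr[A\in\mathcal A_\tau\mid a_i=a]}{\Pr[A\in\mathcal A_\tau]},
\]
and define $v_\tau(b,j)$ analogously. The level condition reads $\E[u_\tau(x)v_\tau(y)\tr{K_k(x,y)}]\le1/L$, with $K_k^2$ in place of $\tr{K_k}$ in the mean-square case.

Given the planted pair $(x,y)$, all other points are independent and uniform. So the transcript is $\tau$ with probability $\pi_\tau u_\tau(x)v_\tau(y)$. The law of $(\tau,x,y)$ thus has density $u_\tau(x)v_\tau(y)$ with respect to the product law $\pi\times P_\alpha$. For $u,v\ge0$ we have $(1-uv)_+\le(1-u)_++(1-v)_+$. The total variation distance between the two laws is therefore at most
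\[
\Delta=\E_{\tau\sim\pi}\big[\E(1-u_\tau)_++\E(1-v_\tau)_+\big].
\]
Relative entropy to a product measure is superadditive, so the density $u_\tau$ has relative entropy at most $N^{-1}\ln(1/\Pr[A\in\mathcal A_\tau])$. The analogous bound holds for $v_\tau$, as $M\ge N$. Pinsker's and Jensen's inequalities give
\[
\Delta\le\E_{\tau\sim\pi}\sqrt{\ln(1/\pi_\tau)/N}\le\sqrt{\ell/N}.
\]

In the filter selected by $\tau$, set $\varphi(x)$ to zero where $u_\tau(x)<1/2$, and set $\psi(y)$ to zero where $v_\tau(y)<1/2$. The new filter has level $L/4$ under the uniform measure. Under $\pi\times P_\alpha$, the change affects the pair with probability at most $2\Delta$. So the new filters succeed under $\pi\times P_\alpha$ with probability at least $\sigma-3\Delta$. Fix the best $\tau$.
\end{proof}

Next we check that planted instances are instances of approximate closest pair. Let $0<\xi<1$ and $d\ge4\ln(NM)/\xi^2$. By Hoeffding's inequality and a union bound, with probability at least $1-1/(NM)$ the planted pair has inner product at least $(\alpha-\xi)d$, and every other pair has inner product at most $\xi d$. Recall that $\|a-b\|_p^p=2^{p-1}(d-\ip ab)$. On this event the planted pair is the only $c$-approximate closest pair, provided that
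\begin{equation}\label{eq:gap}
c^p<\frac{1-\xi}{1-\alpha+\xi}.
\end{equation}

\begin{thm}[Detailed version of Theorems~\ref{thm:intro1} and~\ref{thm:intro2}]\label{thm:main}
Fix $\alpha\in(0,1)$ and $\delta>0$. Let $M=N$, and let $d$ be arbitrary. An $o(N)$-bit data-dependent filter of level $N^{2-o(1)}$ detects the planted pair with probability $o(1)$ in each of the following cases:
\begin{enumerate}
\item its cost is at most $N^{4/(3+\alpha)-\delta}$;
\item it is mean-square and its cost is at most $N^{4/(3+\alpha^2)-\delta}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:data} we may assume that the filter is fixed. Let $t=2/(1+\alpha)$ in the first case and $t=2/(1+\alpha^2)$ in the second. In both cases the cost is at most $N^{2t/(1+t)-\delta}$. So
\[
m(D/L)^t\le N^{-(1+t)\delta+o(1)},
\]
and Theorem~\ref{thm:field} or Theorem~\ref{thm:ms} applies.
\end{proof}

To deduce Theorems~\ref{thm:intro1} and~\ref{thm:intro2}, take $\alpha$ slightly larger than $1-c^{-p}$, and take a constant $\xi$ small enough for \eqref{eq:gap}. Then $d=O(\log N)$ suffices. As $\alpha$ decreases to $1-c^{-p}$, the two exponents tend to $1+1/(4c^p-1)$ and $e(c)$. Letting $\alpha\to0$ instead gives the bound $4/3$ for the light bulb problem.

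\subsection{Factors close to one}

\begin{thm}[Detailed version of Theorem~\ref{thm:intro3}]\label{thm:eps}
Fix $\varepsilon>0$ such that $\alpha=2((1+\varepsilon)^p-1)<1/e$. Let $H\ge NM$ and $d=\lceil64\ln(NM)/\alpha^2\rceil$, and put
\[
\delta_0=\frac{69+4\ln\ln(1/\alpha)}{\ln(1/\alpha)} .
\]
With probability $1-o(1)$, the planted pair is the only $(1+\varepsilon)$-approximate closest pair. An $o(N)$-bit data-dependent mean-square filter of level $L$ with $D\le H$ detects it with probability at most $4mH^{\delta_0}/L+o(1)$.
\end{thm}

\begin{proof}
Take $\xi=\alpha/4$. Then \eqref{eq:gap} holds, because
\[
(1+\varepsilon)^p=1+\frac\alpha2<\frac{1-\alpha/4}{1-3\alpha/4}.
\]
For large $N$ we have $\alpha^2d\le65\ln H$. Apply Lemma~\ref{lem:data}, and then Theorem~\ref{thm:logdim} with $\Gamma=65$.
\end{proof}

With $M=N$, $H=N^2$ and $L=N^{2-o(1)}$, a filter of cost at most $N^{2-3\delta_0}$ succeeds with probability $o(1)$. Since $\alpha=\Theta(\varepsilon)$, Theorem~\ref{thm:intro3} follows.

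\subsection{Approximate Nearest Neighbor}

\begin{proof}[Proof of Corollary~\ref{cor:ann}]
Let $A$ be the data set and $B$ the batch of queries. On the instance of Theorem~\ref{thm:eps}, the only valid answer to the query $b_{j^*}$ is $a_{i^*}$, with probability $1-o(1)$. Take $H=N^{k+1}$, and choose $\varepsilon$ so small that $(k+1)\delta_0\le\delta/2$. If $m\le N^{1-\delta}M$ and $L=(NM)^{1-o(1)}$, then the filter detects the planted pair with probability at most $N^{-\delta/2+o(1)}+o(1)=o(1)$.
\end{proof}

\end{document}
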